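# The Rademacher maximal function by branching and change of measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kemppainen proved that if the Rademacher maximal operator is $L^p$-bounded for the dyadic filtration of $[0,1)$, then it is $L^p$-bounded for every filtration on every $\sigma$-finite measure space. He also proved that this property is equivalent to a weak type inequality. We prove the first statement by applying the dyadic inequality to one explicit random step function and using Jensen's inequality. Neither the filtration nor the martingale is approximated. The proof also shows that the constant for arbitrary $n$-step martingales is at most three times the constant for $n$-step dyadic martingales. The weak type inequality then follows from a change of measure, with no decomposition of the martingale.

## 1. Introduction

### The theorem

Let $H$ and $E$ be Banach spaces, and let $X\subset\mathcal L(H,E)$ be a nonzero Banach space whose norm dominates the operator norm. The *R-bound* $\mathcal R(S)\in[0,\infty]$ of a set $S\subset X$ is the least $c$ such that
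$$
\mathbb E\Big\|\sum_k\varepsilon_kT_ky_k\Big\|^2\le c^2\,\mathbb E\Big\|\sum_k\varepsilon_ky_k\Big\|^2
$$
for all finite lists $T_k\in S$ and $y_k\in H$. Here the $\varepsilon_k$ are independent uniform random signs.

Let $(\mathcal F_j)_{j\in\mathbb Z}$ be a filtration on a measure space $(\Omega,\mu)$, with $\mu$ $\sigma$-finite on each $\mathcal F_j$, and let $E_j$ be the conditional expectations. The *Rademacher maximal function* and its dyadic version on $[0,1)$ are
$$
Mf(\omega)=\mathcal R\{E_jf(\omega):j\in\mathbb Z\},\qquad
M_dg(t)=\mathcal R\{\langle g\rangle_I: t\in I\subset[0,1),\ I\text{ dyadic}\},
$$
where $\langle g\rangle_I$ is the average of $g$ over $I$. Throughout, $1<p<\infty$ and $p'=p/(p-1)$. Let $D_p\in(0,\infty]$ be the norm of $M_d$ from $L^p([0,1);X)$ to $L^p$.

**Theorem** (Kemppainen [K1, Theorem 5.1 and Section 6]).

**(A)** *If $D_p<\infty$, then $\|Mf\|_p\le D_p\|f\|_p$ for every filtration on every $\sigma$-finite measure space and every $f\in L^p(\Omega;X)$.*

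**(B)** *The following are equivalent:*

1. *$D_p<\infty$ for all $p\in(1,\infty)$.*
2. *$D_p<\infty$ for some $p\in(1,\infty)$.*
3. *There is a constant $W$ such that all $L^1$-bounded $X$-valued martingales $(f_j)_{j\ge0}$ satisfy*
$$
\lambda\,\mathbb P\big(\mathcal R\{f_j:j\ge0\}>\lambda\big)\le W\sup_j\mathbb E\|f_j\|\qquad(\lambda>0).
$$

### Previous proofs

Hytönen, McIntosh and Portal [HMP] introduced the dyadic operator and showed by interpolation that its boundedness does not depend on $p$.

Kemppainen's proof of (A) follows Maurey [Ma]. In five lemmas it passes through dyadic Haar filtrations, Haar filtrations, finite algebras, arbitrary filtrations on divisible spaces, and arbitrary probability spaces. The textbook treatment [HNVW, Section 3.6] rests on an approximation theorem by Paley–Walsh martingales.

Two recent papers give more direct reductions to the dyadic case. They are aimed at other inequalities, but either construction can be used for (A).

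- Van Neerven [vN, Section 3.1] approximates the filtration by a finite tree, rounds the transition probabilities to dyadic rationals, samples the rounded tree by coin tosses, and removes the two approximations.
- Karagulyan, Khachatryan and Navoyan [KKN] embed an atomic filtration exactly into the dyadic one, by repeatedly tiling intervals with countably many dyadic intervals. A general filtration must first be approximated by an atomic one.

The proof of (B) in [K1] uses Gundy's decomposition, a good-$\lambda$ inequality for Haar martingales modelled on Burkholder [B], and part (A). A shorter proof for dyadic cubes is given in [K2]. It uses a good-$\lambda$ inequality and the Calderón–Zygmund decomposition, which is replaced by Gundy's for general measures on $\mathbb R^d$.

### What is new

Each of the reductions above reproduces the *law* of the given martingale, exactly or approximately, inside a dyadic martingale. This requires discretization, since a dyadic martingale takes only countably many values. It also requires an unbounded number of dyadic steps for each original step.

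Because $\mathcal R$ is convex, it is enough to reproduce the martingale *in conditional mean*. The single formula (3) below does this, with no discretization, rounding or tiling. It also gives a stronger statement. Let $D_p(k)\le D_p$ be the norm of $M_d$ restricted to functions that are constant on the dyadic intervals of length $2^{-k}$.

**Proposition 1.** *For every $X$-valued $L^p$-martingale $f_0,\dots,f_n$ on a probability space and every integer $m\ge1$,*
$$
\big\|\mathcal R\{f_0,\dots,f_n\}\big\|_p\le\frac{2^m+1}{2^m-1}\,D_p(mn)\,\|f_n\|_p .
$$

The choice $m=1$ already proves boundedness for all filtrations, and it bounds the $n$-step constant by $3D_p(n)$. Letting $m\to\infty$ gives the constant $D_p$ in (A), which is also implicit in Kemppainen's proof.

For (B), we use the fact that the $L^p$ inequality now holds for *every* probability measure. Applied to a measure built from the martingale, it gives the weak type inequality directly.

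To our knowledge, Proposition 1, its proof, and this derivation of the weak type inequality are new. The return from weak to strong type is Doob's classical argument, with the first-passage time used in good-$\lambda$ proofs. We claim no novelty for that step.

## 2. Preliminaries

### R-bounds

We use only the following properties.

- **(R1)** $\mathcal R(S)$ is the supremum of $\mathcal R$ over the finite subsets of $S$, and $\mathcal R\{x\}\le\|x\|$.
- **(R2)** $\mathcal R(S+T)\le\mathcal R(S)+\mathcal R(T)$.
- **(R3)** $\mathcal R([-a,a]\,S)\le a\,\mathcal R(S)$ for $a>0$.

The first two are immediate from the definition. The third is Kahane's contraction principle: the function $(a_k)\mapsto\mathbb E\|\sum_k a_k\varepsilon_ky_k\|^2$ is convex on the cube $|a_k|\le a$ and takes the same value at all its vertices.

Since $S\cup T\subset[0,1]S+[0,1]T$ for nonempty $S$ and $T$, we also have
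$$
\mathcal R(S\cup T)\le\mathcal R(S)+\mathcal R(T). \tag{1}
$$
For $x=(x_0,\dots,x_n)$ write $\mathcal R(x)=\mathcal R\{x_0,\dots,x_n\}$. By these properties, $\mathcal R$ is a seminorm on $X^{n+1}$ with $\mathcal R(x)\le\sum_j\|x_j\|$. In particular it is convex and continuous.

### Coordinates for a martingale

We use the existence of conditional distributions in the following textbook form [Ka, Theorem 6.3 and Lemma 3.22].

> If $Y$ and $Z$ are random elements of Polish spaces, there is a Borel map $\Phi$ such that $(Y,\Phi(Y,U))$ has the same law as $(Y,Z)$, where $U$ is uniform on $[0,1]$ and independent of $Y$.

For real $Z$, the map $\Phi(y,\cdot)$ is just the conditional quantile function.

This fact puts any martingale $f=(f_0,\dots,f_n)$ into a standard form (compare [MS]). By strong measurability, we may assume that the $f_j$ take values in a separable closed subspace of $X$. Choose $\Phi_j$ for $Y=(f_0,\dots,f_{j-1})$ and $Z=f_j$, with $Y$ trivial when $j=0$. On $[0,1]^{n+1}$, with coordinates $u_0,\dots,u_n$, define recursively
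$$
F_j=\Phi_j(F_0,\dots,F_{j-1},u_j).
$$
Then $F_j$ depends only on $u_0,\dots,u_j$, and $(F_0,\dots,F_n)$ has the law of $f$. For $j\ge1$, independence of the coordinates and then equality of the laws give
$$
\int_0^1F_j\,du_j=\mathbb E(F_j\mid F_0,\dots,F_{j-1})=F_{j-1}.
$$
Hence, almost everywhere,
$$
F_j(u_0,\dots,u_j)=\int F_n(u_0,\dots,u_n)\,du_{j+1}\cdots du_n. \tag{2}
$$

## 3. Independence of the filtration

**Proof of Proposition 1.** Put $N=2^m$, and let $I_j(t)$ be the dyadic interval of length $N^{-j}$ containing $t\in[0,1)$. Attach independent uniform random variables $U_I$ to the dyadic intervals $I$ of lengths $1,N^{-1},\dots,N^{-n}$. Define
$$
\xi_j(t)=F_j\big(U_{I_0(t)},\dots,U_{I_j(t)}\big)\quad(0\le j\le n),\qquad g(t)=\xi_n(t). \tag{3}
$$
For each $t$, the vector $\xi(t)=(\xi_0(t),\dots,\xi_n(t))$ has the law of $f$. For each outcome of the $U_I$, the function $g$ is constant on the dyadic intervals of length $N^{-n}$. All integrals in $s$ and $t$ below are therefore finite sums.

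Fix $t$. Let $\mathbb E_t$ denote integration over those $U_I$ for which $t\notin I$, and put
$$
S_j=I_j(t)\setminus I_{j+1}(t)\qquad(0\le j\le n).
$$
If $s\in S_j$, then $I_k(s)=I_k(t)$ for $k\le j$, while $t\notin I_k(s)$ for $k>j$. So (2) gives $\mathbb E_t\,g(s)=\xi_j(t)$ almost surely. Averaging over $s\in S_j$, we obtain
$$
\xi_j(t)=\mathbb E_t\langle g\rangle_{S_j},\qquad\text{where}\quad
\langle g\rangle_{S_j}=\frac{N\langle g\rangle_{I_j(t)}-\langle g\rangle_{I_{j+1}(t)}}{N-1}. \tag{4}
$$

Let $\kappa=(N+1)/(N-1)$. Apply Jensen's inequality to the first identity in (4), and apply (R2) and (R3) to the second. This gives
$$
\mathcal R(\xi(t))^p\le\mathbb E_t\big[\mathcal R(\langle g\rangle_{S_0},\dots,\langle g\rangle_{S_n})^p\big]\le\kappa^p\,\mathbb E_t\big[M_dg(t)^p\big].
$$
Take expectations, integrate in $t$, and use the dyadic inequality for each outcome of $g$:
$$
\mathbb E\,\mathcal R(f)^p\le\kappa^p\,\mathbb E\int_0^1M_dg(t)^p\,dt
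\le\kappa^pD_p(mn)^p\,\mathbb E\int_0^1\|g(t)\|^p\,dt
=\kappa^pD_p(mn)^p\,\mathbb E\|f_n\|^p.\qquad\blacksquare
$$

**Proof of (A).** Letting $m\to\infty$ in Proposition 1 gives
$$
\int\mathcal R(f_0,\dots,f_n)^p\,d\nu\le D_p^p\int\|f_n\|^p\,d\nu \tag{5}
$$
for martingales with respect to any probability measure $\nu$. By scaling, (5) holds for any finite measure.

Now let $f\in L^p(\Omega;X)$ and fix $k\ge0$. Split $\Omega$ into countably many sets of finite measure belonging to $\mathcal F_{-k}$. Apply (5) to $(E_jf)_{|j|\le k}$ on each set and add:
$$
\int_\Omega\mathcal R\{E_jf:|j|\le k\}^p\,d\mu\le D_p^p\|E_kf\|_p^p\le D_p^p\|f\|_p^p.
$$
Let $k\to\infty$, using (R1) and monotone convergence. $\blacksquare$

The family (3) is a tree-indexed process in the spirit of [BP]: at each step the martingale branches into $N$ conditionally independent continuations. Conditionally independent copies are familiar from decoupling theory [KW]. The second identity in (4), with $N=2$, also appears in [K1, Proposition 4.1], where it is used to construct a counterexample for $p=\infty$.

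## 4. The weak type inequality

Let $W\in[0,\infty]$ be the least constant such that
$$
\lambda\,\mathbb P(\mathcal R(f)>\lambda)\le W\,\mathbb E\|f_n\| \tag{6}
$$
for all finite martingales $f=(f_0,\dots,f_n)$ and all $\lambda>0$. This is also the best constant in (B3). Indeed, a finite martingale can be continued constantly, and for an infinite martingale the events $\{\mathcal R(f_0,\dots,f_n)>\lambda\}$ increase to the event in (B3).

Part (B) therefore follows from the next two propositions. In both proofs, $f=(f_0,\dots,f_n)$ is a martingale for a filtration $(\mathcal F_j)$ on a probability space.

**Proposition 2.** $W\le4D_p$.

*Proof.* Assume $D_p<\infty$. For $a>0$ put
$$
w_j=a+E_j\|f_n\|,\qquad d\nu=w_n\,d\mathbb P,\qquad h_j=f_j/w_j.
$$
Then $\|h_j\|\le1$. Moreover $h=(h_0,\dots,h_n)$ is a $\nu$-martingale, because for $A\in\mathcal F_j$,
$$
\int_Ah_j\,d\nu=\int_Af_j\,d\mathbb P=\int_Af_n\,d\mathbb P=\int_Ah_n\,d\nu.
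$$
Since $w_n\ge a$ and $\|h_n\|^p\le\|h_n\|$, inequality (5) gives
$$
a\,\mathbb E\,\mathcal R(h)^p\le\int\mathcal R(h)^p\,d\nu\le D_p^p\int\|h_n\|\,d\nu=D_p^p\,\mathbb E\|f_n\|.
$$
By (R3), $\mathcal R(f)\le(\max_jw_j)\,\mathcal R(h)$. Hence
$$
\mathbb P\big(\mathcal R(f)>2aD_p\big)\le\mathbb P\big(\max_jE_j\|f_n\|>a\big)+\mathbb P\big(\mathcal R(h)>D_p\big).
$$
Each term on the right is at most $\mathbb E\|f_n\|/a$. For the first this is Doob's scalar maximal inequality, and for the second it is Chebyshev's inequality. Take $a=\lambda/(2D_p)$. $\blacksquare$

**Proposition 3.** $D_p\le e\,p\,p'\,W$.

*Proof.* Assume $W<\infty$ and $f_n\in L^p$. Put $R_j=\mathcal R(f_0,\dots,f_j)$, $R_{-1}=0$ and $R=R_n$. Then $R\in L^p$, since $R\le\sum_j\|f_j\|$.

Fix $\lambda>0$ and $\beta>1$. The events $A_j=\{R_{j-1}\le\lambda<R_j\}\in\mathcal F_j$ partition $\{R>\lambda\}$. On $A_j$ we have $R\le\lambda+\mathcal R(f_j,\dots,f_n)$ by (1). Apply (6), at level $(\beta-1)\lambda$, to each of the martingales $(1_{A_j}f_k)_{k=j}^n$ and sum over $j$:
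$$
(\beta-1)\lambda\,\mathbb P(R>\beta\lambda)\le W\,\mathbb E\big(\|f_n\|1_{\{R>\lambda\}}\big).
$$
Multiply by $p\lambda^{p-2}$, integrate over $\lambda>0$, and use Hölder's inequality:
$$
(\beta-1)\beta^{-p}\|R\|_p^p\le p'W\,\mathbb E\big(\|f_n\|R^{p-1}\big)\le p'W\,\|f_n\|_p\|R\|_p^{p-1}.
$$
For $\beta=p'$ we have $\beta^p/(\beta-1)=p\,\big(1+\tfrac1{p-1}\big)^{p-1}\le ep$. Thus $\|R\|_p\le epp'W\|f_n\|_p$. Apply this to the dyadic martingale of a function in $L^p([0,1);X)$ and let $n\to\infty$. $\blacksquare$

This completes the proof of the Theorem.

## 5. Complement: concave functions

Kemppainen also gives a characterization by concave functions [K1, Section 7], following Burkholder's method. We include it for completeness. In view of (A), his argument is needed only for the dyadic filtration.

**Corollary.** *$D_p<\infty$ if and only if there are a constant $c>0$ and a real function $v(S,x)$, defined for finite $S\subset X$ and $x\in X$, such that*

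1. $v(S,x)\ge\mathcal R(S)^p-c\|x\|^p$;
2. $v(\{x\},x)\le0$;
3. $v(S\cup\{x\},x)=v(S,x)$;
4. $v(S,\cdot)$ *is midpoint concave.*

*Proof.* Suppose that $v$ exists, and let $(g_j)$ be a dyadic martingale on $[0,1)$. By properties 3 and 4, the numbers $\int_0^1v(\{g_0,\dots,g_j\},g_j)\,dt$ do not increase with $j$. By property 2 they are nonpositive. Property 1 then gives $\int\mathcal R(g_0,\dots,g_n)^p\le c\int\|g_n\|^p$ for all $n$, so $D_p^p\le c$.

Conversely, put $c=2^pD_p^p$ and
$$
v(S,x)=\sup_g\int_0^1\Big[\mathcal R\big(S\cup\{\langle g\rangle_I:I\ni t,\ I\text{ dyadic}\}\big)^p-c\|g(t)\|^p\Big]\,dt,
$$
where $g$ runs over the dyadic step functions with mean $x$. By (1), $v(S,x)\le2^p\mathcal R(S)^p<\infty$.

Taking $g$ constant gives property 1. Property 3 holds because $x$ is already one of the averages. It follows that $v(\{x\},x)=v(\emptyset,x)\le0$, which is property 2. For property 4, place rescaled copies of functions with means $x'$ and $x''$ on the two halves of $[0,1)$. The resulting function has mean $(x'+x'')/2$, and the set of averages at each point can only grow. $\blacksquare$
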